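\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\S{\mathcal{S}}
\def\L{\mathcal{L}}
\def\V{\mathcal{V}}
\def\F{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\proof{\noindent {\bf Proof. }}
\def\endproof{\hfill $\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\bf Hyperplane arrangements, acyclic projections and twisted cohomology in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider an essential arrangement $\A$ of $d\geq 2$ affine hyperplanes in $\C^n$, its complement $M=M(\A)$, and a local system $\V$ on $M$. Denote by $T_H$ the monodromy of $\V$ about $H\in\A$. A basic problem is to find the degrees in which $H^q(M,\V)$ can be non-zero, and to explain where the classes of low degree come from. For suitable $\V$ this is the problem of understanding the monodromy of Milnor fibers and the Alexander invariants of $\A$, see \cite{CS}, \cite{D}.

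The standard tools are the nonresonance theorems. Examples are the theorem of Cohen, Dimca and Orlik \cite{CDO}, its refinement by Xie \cite{X}, and the criteria which Dimca \cite{D} derives from the polynomial defining $\A$. In degree one, Xie, Yu and Zheng \cite{XYZ} have gone further by using the Hodge index theorem. The hypotheses of these criteria involve the monodromy about the edges of higher codimension, and they can fail when many edges are resonant.

In this note we assume nothing about such edges, and we allow local systems of modules of any rank over any ring. The main result, Theorem \ref{main}, contains the following statement.

\medskip

{\it Assume that $n\geq 2m\lceil \log_2 d\rceil+2$. Then there is an arrangement $\A'\supset\A$ such that
$$H^q(M(\A'),\V)=0\quad\text{for all } q\leq m$$
and for every local system $\V$ on $M$ with all $T_H-1$ invertible.}

\medskip

Thus all the twisted cohomology of $M$, up to degree about $n/(2\log_2d)$, is supported on finitely many hyperplanes. These hyperplanes do not depend on $\V$. They come from the discriminant of one linear projection, whose general fiber has no cohomology in degrees $\leq m$. No such statement can reach degree $n/4$, so the range is optimal up to a factor of order $\log d$. When $d$ is at most a constant times $n$, we get a range which is linear in $n$.

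For rank one local systems the theorem can be iterated. For instance, let $f$ define a central arrangement, and suppose that an eigenvalue of order $N$ occurs on the $q$-th cohomology of the Milnor fiber. Then, on some subspace of codimension at most $q/2$, the polynomial $f$ is a non-zero $N$-th power times a polynomial in $O(q\log d)$ variables.

The proof has two steps. Section 2 gives a vanishing criterion, by an induction which starts from the idea of \cite{CDO} of localizing the cohomology along one hyperplane. Section 3 shows that each failure of this criterion produces a projection which halves the number of directions of the hyperplanes. Counting arguments of this kind are familiar from the rank bounds for depth three polynomial identities, see \cite{DS}, \cite{SS}.

We do not decide whether the factor $\log d$ can be removed. Nor do we settle the combinatorial determination of $H^1(M,\V)$, or the case of eigenvalues of order five left open in \cite{XYZ}.

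\section{Simple walls and a vanishing theorem}

Fix a finite set $\S$ of hyperplanes in a complex affine space $E$. Affine subspaces are always non-empty. An {\it edge} of an arrangement is a non-empty intersection of some of its hyperplanes, the whole space included.

\begin{defi}\rm
Let $Z\subset E$ be an affine subspace. A {\it wall} of $Z$ is a hyperplane of $Z$ of the form $Z\cap H$ with $H\in\S$. It is {\it simple} if it has this form for exactly one $H\in\S$. We write $U_Z$ for the complement of the walls in $Z$.

A local system on $U_Z$ is {\it ramified} if $T-1$ is invertible whenever $T$ is its monodromy about a simple wall. The subspace $Z$ is {\it $m$-good} if every affine subspace of $Z$ of codimension at most $2m$ has a simple wall.
\end{defi}

No condition is imposed at the walls which are not simple. We will use two immediate facts about a subspace $Y\subset Z$ of codimension $c$.

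\smallskip

(a) If $Z$ is $m$-good, then $Y$ is $(m-\lceil c/2\rceil)$-good.

(b) If $Y\cap H$ is a simple wall of $Y$, then $Z\cap H$ is a simple wall of $Z$. If $Y$ lies in no wall of $Z$, then $U_Y=Y\cap U_Z$, and a ramified local system on $U_Z$ restricts to a ramified one on $U_Y$.

\begin{thm}\label{walls}
If $Z$ is $m$-good and $\V$ is a ramified local system on $U_Z$, then $H^q(U_Z,\V)=0$ for all $q\leq m$.
\end{thm}

The proof uses the Lefschetz theorem in the following form, see \cite[Part II, Theorem 1.2]{GM}.

\smallskip

(L) {\it Let $U\subset\P^k$ be a non-empty Zariski open set, let $\Lambda$ be any hyperplane, and let $\Lambda_\delta$ be its $\delta$-neighborhood for the Fubini--Study metric. For small $\delta>0$ the pair $(U,U\cap\Lambda_\delta)$ is $(k-1)$-connected.}

\smallskip

We also need two standard facts, which replace properness for linear maps.

\begin{lem}\label{flows}
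Let $U$ be the complement of an arrangement in an affine space $Z$.

(i) Let $\pi:Z\to B$ be a surjective affine map, and let $\Delta\subset B$ be a closed set containing $\pi(Y)$ for every edge $Y$ with $\pi(Y)\neq B$. Then $\pi:U\setminus\pi^{-1}(\Delta)\to B\setminus\Delta$ is a locally trivial fibration.

(ii) Let $\Omega'\subset\Omega$ be convex open subsets of $Z$ which meet the same edges. Then the inclusion $U\cap\Omega'\to U\cap\Omega$ is a homotopy equivalence.
\end{lem}

\proof
For an edge $Y$, let $O_Y$ be the complement of the hyperplanes not containing $Y$. Each point lies in $O_Y$ for the smallest edge $Y$ through it.

(i) The sets $O_Y$ with $\pi(Y)=B$ cover $Z\setminus\pi^{-1}(\Delta)$. On such an $O_Y$, lift a constant vector field on $B$ to a constant field parallel to $Y$. A partition of unity gives a lift which is bounded and tangent to all the hyperplanes. The flows of these lifts give local trivializations.

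(ii) For each edge $Y$ meeting $\Omega$ choose a point $o_Y\in Y\cap\Omega'$. Let $(\varphi_Y)$ be a partition of unity on $\Omega$ subordinate to the corresponding sets $O_Y$. The field $v(z)=\sum_Y\varphi_Y(z)o_Y-z$ is tangent to all the hyperplanes. Its trajectories have the form
$$z(t)=e^{-t}z(0)+(1-e^{-t})c(t),$$
where $c(t)$ lies in the convex hull of the points $o_Y$, a compact subset of $\Omega'$. Hence the flow exists for all $t\geq0$ and preserves both $U\cap\Omega$ and $U\cap\Omega'$. It eventually moves any compact subset of the first set into the second, so all the relative homotopy groups vanish.
\endproof

\noindent{\bf Proof of Theorem \ref{walls}. }
We use induction on $m$, for all $Z$ and $\V$ at once. For $m<0$ there is nothing to prove. Let $m\geq0$. Since $Z$ is also $(m-1)$-good, only $q=m$ has to be considered. Choose a simple wall $Z_0$ of $Z$, given by an affine equation $x=0$, and set $Z_a=\{x=a\}$ for $a\in\C$.

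\smallskip

{\it Step 1: restriction to a general fiber of $x$ is injective.}
Let $\Sigma\subset\C$ be the finite set of values of $x$ on those edges of $Z$ where it is constant, and put $U^\circ=U_Z\setminus x^{-1}(\Sigma)$. If $Z_a$ is not a wall, then (a), (b) and the induction hypothesis give
\begin{equation}\label{fiber}
H^q(U_{Z_a},\V)=0\quad\text{for } q\leq m-1.
\end{equation}
By the Gysin sequence, the kernel of $H^m(U_Z,\V)\to H^m(U^\circ,\V)$ is a quotient of the sum of the groups $H^{m-2}(U_{Z_a},\V)$, where $a\in\Sigma$ and $Z_a$ is not a wall. So this kernel is zero.

By Lemma \ref{flows} (i), $x:U^\circ\to\C\setminus\Sigma$ is a fibration. Its Leray spectral sequence and (\ref{fiber}) identify $H^m(U^\circ,\V)$ with the monodromy invariants in the $m$-th cohomology of a fiber. Therefore
\begin{equation}\label{inj}
H^m(U_Z,\V)\to H^m(U_{Z_a},\V)\quad\text{is injective for every } a\notin\Sigma.
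\end{equation}

{\it Step 2: there is no cohomology of degree $m$ along $Z_0$.}
Let $j:U_Z\to Z$ be the inclusion and set $\F=(Rj_*\V)|_{Z_0}$. We claim that $H^m(Z_0,\F)=0$.

The space $Z_0$ is stratified by the sets $U_Y$, where $Y$ runs over the edges of $Z$ contained in $Z_0$. Write $i_Y:U_Y\to Z_0$ for the inclusion and put $\CC^b_Y=\mathcal H^b(i_Y^!\F)$. The arrangement is locally a product along $U_Y$, so $\CC^b_Y$ is a local system. By the exact sequences of local cohomology, it is enough to show that
\begin{equation}\label{strata}
H^s(U_Y,\CC^b_Y)=0\quad\text{whenever } s+b=m.
\end{equation}

For $Y=Z_0$, the stalks of $\F$ on the open stratum $U_Y$ compute the cohomology of a circle whose monodromy $T$ has $T-1$ invertible. They are acyclic, and all the $\CC^b_Y$ vanish.

Now let $Y$ have codimension $c\geq2$ in $Z$. The walls containing $Y$ define a central arrangement in a normal slice $\C^c$. Let $Q$ be its complement in the unit sphere. The stalk of $\CC^b_Y$ is
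\begin{equation}\label{costalk}
\varinjlim_{\delta\to0}H^b(Q,\,Q\cap\{|x|<\delta\};\V).
\end{equation}
This pair is a circle bundle over a pair as in (L), with $k=c-1$. It is therefore $(c-2)$-connected, and $\CC^b_Y=0$ for $b\leq c-2$.

Next we check that $\CC^b_Y$ is ramified. Let $Y\cap H$ be a simple wall of $Y$. The only walls of $Z$ through a general point of $Y\cap H$ are $Z\cap H$ and those containing $Y$. Near this point, $U_Z$ is the product of the local complement in the normal slice, a punctured disc and a ball. The loop about $Z\cap H$ is central in the fundamental group of this product. So it acts by an automorphism $T$ of the local system $\V$ on the product, and $T$ induces on (\ref{costalk}) the monodromy of $\CC_Y^b$ about $Y\cap H$. By (b), $T-1$ is also an automorphism of this local system, so it is invertible on (\ref{costalk}).

It remains to consider (\ref{strata}) for $b\geq c-1$. In that case
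$$s\leq m-c+1\leq m-\lceil c/2\rceil<m.$$
By (a), the induction hypothesis applies to $Y$ and $\CC_Y^b$, and it gives (\ref{strata}).

\smallskip

{\it Step 3: conclusion.}
Let $\alpha\in H^m(U_Z,\V)=H^m(Z,Rj_*\V)$. Choose $\epsilon>0$ such that $0$ is the only point of $\Sigma$ of modulus less than $\epsilon$, and put $\Omega=\{|x|<\epsilon\}$. Every edge meeting $\Omega$ then meets $Z_0$. Choose a compact ball $D\subset Z_0$ which meets all these edges.

By Step 2, $\alpha$ restricts to zero on $D$. Hence it restricts to zero on $U_Z\cap\Omega'$ for some convex open neighborhood $\Omega'\subset\Omega$ of $D$. By Lemma \ref{flows} (ii), it is zero on $U_Z\cap\Omega$, and so on $U_{Z_a}$ for $0<|a|<\epsilon$. Now (\ref{inj}) gives $\alpha=0$.
\endproof

The vanishing survives the removal of hyperplanes about which the monodromy is trivial. The argument is the usual deletion and restriction, compare \cite{C}.

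\begin{cor}\label{extra}
Under the assumptions of Theorem \ref{walls}, one has $H^q(U_Z\setminus X,\V)=0$ for $q\leq m$ and for any finite union $X$ of hyperplanes of $Z$.
\end{cor}

\proof
We use induction on $m$ and on the number of hyperplanes in $X$. We may assume that none of them is a wall. Write $X=X'\cup Y$, where $Y$ is one of them and $X'$ is the union of the others. In the exact sequence
$$H^q(U_Z\setminus X',\V)\to H^q(U_Z\setminus X,\V)\to H^{q-1}(U_Y\setminus X',\V)$$
both outer terms vanish, since $Y$ is $(m-1)$-good.
\endproof

\section{Affine arrangements and acyclic projections}

The ambient space of an arrangement need not be even $1$-good, however large its dimension. We show that this can be repaired by passing to the fibers of a linear projection. The {\it rank} of $\S$ is the dimension of the span of the linear parts of the equations of its hyperplanes.

\begin{thm}\label{main}
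Let $\S\subset\A$ be arrangements in a complex affine space $E$. Assume that $\S$ has rank $n$ and that its hyperplanes have at most $d$ distinct directions. Let $m\geq 0$ and $k\geq1$ be integers such that
\begin{equation}\label{range}
2^k(n-2mk)>d.
\end{equation}
Then there are a surjective affine map $\pi:E\to B$ and a finite union of hyperplanes $\Delta\subset B$ with the following properties, where $M'=M(\A)\setminus\pi^{-1}(\Delta)$.

(i) The map $\pi:M'\to B\setminus\Delta$ is a locally trivial fibration.

(ii) Let $\V$ be any local system on $M(\A)$ with $T_H-1$ invertible for $H\in\S$ and $T_H=1$ for $H\in\A\setminus\S$. Then the fibers of this fibration have no cohomology with coefficients in $\V$ in degrees $\leq m$. Consequently
$$H^q(M',\V)=0\quad\text{for all } q\leq m.$$

If $\A$ is central, then $M'$ can be chosen to be the complement of a central arrangement.
\end{thm}

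For $d\geq2$, condition (\ref{range}) holds with $k=\lceil\log_2d\rceil$ as soon as $n\geq2mk+2$. This gives the statement in the Introduction. It also holds with $k=\lfloor\log_2(d/n)\rfloor+2$ for every $m\leq n/(4k)$. So the range is linear in $n$ when $d/n$ is bounded.

\medskip

\proof
Let $K$ be a linear subspace of the space of translations of $E$. Restrict to $K$ the linear parts of the equations of $\S$, and let $d(K)$ be the number of proportionality classes among the non-zero restrictions. We call an affine subspace $Z$ {\it general} if all its walls are simple.

The key observation is the following. Let $Z$ be a general subspace with direction $K$, and let $Y\subset Z$ be a subspace with direction $K'$ which has no simple wall. Then
\begin{equation}\label{half}
d(K')\leq d(K)/2.
\end{equation}
Indeed, take a class counted by $d(K')$, represented by $H\in\S$. Then $Y\cap H$ is a wall of $Y$. It is not simple, so it equals $Y\cap H'$ for another $H'\in\S$. The hyperplanes $H$ and $H'$ give the same class on $K'$. The walls $Z\cap H$ and $Z\cap H'$ are distinct, because $Z$ is general. They also meet, so they are not parallel, and $H$ and $H'$ give different classes on $K$. Thus every class on $K'$ is the restriction of at least two classes on $K$, which proves (\ref{half}).

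Choose $K_0$ of dimension $n$ such that the linear parts of $\S$ span its dual. Then $d(K)\geq\dim K$ for every $K\subset K_0$. Suppose that $K_i$ has been chosen and that some general subspace $Z$ with direction $K_i$ is not $m$-good. Then $Z$ contains a subspace of codimension at most $2m$ without simple walls, and we let $K_{i+1}$ be its direction. If this could be done $k$ times, (\ref{half}) would give
$$n-2mk\leq\dim K_k\leq d(K_k)\leq d/2^k,$$
contrary to (\ref{range}). The process therefore stops at some $K=K_i$ for which every general subspace with direction $K$ is $m$-good.

Let $\pi:E\to B=E/K$ be the projection. For each edge $Y$ of $\A$ with $\pi(Y)\neq B$, choose a hyperplane of $B$ containing $\pi(Y)$, and let $\Delta$ be the union of these hyperplanes. When $\A$ is central they all pass through the origin. Claim (i) is Lemma \ref{flows} (i).

Let $Z=\pi^{-1}(b)$ with $b\notin\Delta$. Every edge of $\A$ which meets $Z$ maps onto $B$, so it is transversal to $Z$. In particular no hyperplane of $\A$ contains $Z$, and no two of them cut the same hyperplane of $Z$. So $Z$ is general, and hence $m$-good.

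The local system $\V$ extends to $M(\S)$, and its restriction to $U_Z$ is ramified. The fiber $Z\cap M'$ is obtained from $U_Z$ by removing the traces of the hyperplanes in $\A\setminus\S$. By Corollary \ref{extra} it has no cohomology in degrees $\leq m$. The Leray spectral sequence gives the same vanishing for $M'$.
\endproof

\section{Rank one local systems and Milnor fibers}

In this section $\A=\{H_1,\dots,H_d\}$ is an affine arrangement with $d\geq2$, $M=M(\A)$ and $k=\lceil\log_2d\rceil$. Let $\L$ be a rank one local system on $M$ over an arbitrary field. If $Z$ is an affine subspace meeting $M$, then $Z\cap M$ is again an arrangement complement. Let $\rho(Z)$ be the rank of the set of those hyperplanes of $Z$ about which $\L|_{Z\cap M}$ has non-trivial monodromy.

\begin{thm}\label{rankone}
If $H^q(M,\L)\neq0$, then there is an affine subspace $Z$ meeting $M$, of codimension $c\leq q/2$, such that
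$$\rho(Z)\leq 2k(q-2c)+1.$$
\end{thm}

\proof
Consider the pairs $(Z,U)$, where $Z$ is an affine subspace of codimension $c$, $U\subset Z\cap M$ is the complement of an arrangement in $Z$, and $H^{q-2c}(U,\L)\neq0$. There is such a pair with $c=0$, and always $c\leq q/2$. Choose one with $c$ maximal and put $m=q-2c$.

Suppose that $\rho(Z)\geq2km+2$. At most $d$ hyperplanes of $Z$ carry non-trivial monodromy. We apply Theorem \ref{main} in $Z$, with $\S$ the set of these hyperplanes. It shows that $H^m$ becomes zero after finitely many further hyperplanes are removed from $U$. Remove them one at a time. At some stage the map $H^m(U_1,\L)\to H^m(U_1\setminus Y,\L)$ is not injective, where $U_1\subset U$ is an arrangement complement and $Y$ is a hyperplane of $Z$ meeting $U_1$. The Gysin sequence gives $H^{m-2}(Y\cap U_1,\L)\neq0$, which contradicts the maximality of $c$.
\endproof

Let $\ell_j=0$ be an equation of $H_j$. As in \cite{D}, consider $f_e=\prod_j\ell_j^{e_j}$, where the $e_j$ are positive integers with greatest common divisor $1$. Let $\mathbb F_e$ be the infinite cyclic covering of $M$ defined by $f_e:M\to\C^*$. Its homology groups over $\C$ are the Alexander modules of $f_e$.

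\begin{cor}\label{power}
Assume that a root of unity $\lambda$ of order $N$ is an eigenvalue of the covering transformation on $H_q(\mathbb F_e,\C)$. Then there is an affine subspace $Z$ of codimension $c\leq q/2$ on which
$$f_e|_Z=g^Nh\neq0,$$
where $g$ and $h$ are polynomials, and $h$ involves at most $2k(q-2c)+1$ of the variables in a suitable affine coordinate system on $Z$.

When $\A$ is central, the same holds for each monodromy eigenvalue of order $N$ on the $q$-th cohomology of the Milnor fiber $f_e^{-1}(1)$.
\end{cor}

\proof
The module $H_q(\mathbb F_e,\C)$ is finitely generated over $\C[t,t^{-1}]$, so $t-\lambda$ has a non-zero cokernel on it. The Wang sequence then gives $H^q(M,\L)\neq0$, where the monodromies of $\L$ or of its dual are the numbers $\lambda^{e_j}$. Take $Z$ as in Theorem \ref{rankone}. The monodromy of $\L$ about a hyperplane of $Z$ is trivial exactly when $N$ divides the order of vanishing of $f_e|_Z$ along it. Let $h$ collect the factors of $f_e|_Z$ whose multiplicity is not divisible by $N$. In the central case $\mathbb F_e$ is homotopy equivalent to the Milnor fiber, compatibly with the monodromy.
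\endproof

Since Theorem \ref{main} holds over any ring, it also controls torsion.

\begin{cor}\label{integral}
Let $\A$ be a central essential arrangement in $\C^n$, with Milnor fiber $F=\{\prod_j\ell_j=1\}$, and assume that $n\geq2km+2$. Then there is a central arrangement $\A'\supset\A$ such that the monodromy acts trivially on $H^q(F\cap M(\A'),\Z[1/d])$ for all $q\leq m$.
\end{cor}

\proof
Put $R=\Z[1/d]$ and $V=R[t]/(1+t+\dots+t^{d-1})$. Then $R[t]/(t^d-1)=R\oplus V$, and $t-1$ is invertible on $V$. Let $\V$ be the local system with stalk $V$ and monodromy $t$ about every hyperplane of $\A$. Let $M'=M(\A')$ be given by Theorem \ref{main}, and put $U'=M'/\C^*$. The space $F\cap M'$ is a cyclic $d$-fold covering of $U'$, so
$$H^q(F\cap M',R)=H^q(U',R)\oplus H^q(U',\V).$$
The monodromy is trivial on the first summand. Since $M'\simeq U'\times\C^*$, the second is a direct summand of $H^q(M',\V)=0$.
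\endproof

\begin{remark}\rm
(i) The additional hyperplanes in Theorem \ref{main} cannot be omitted. Take $f=\prod_{i=1}^r(x_i^2-x_0^2)$ with $r\geq3$, and let $\L$ be the complex local system with monodromy $-1$ about every hyperplane. The open set $M\cap\{x_0\neq0\}$ is isomorphic to $\C^*\times(\C\setminus\{\pm1\})^r$, and by the K\"unneth formula it has no twisted cohomology in degrees $<r$. On $Z=\{x_0=0\}$ the polynomial $f$ is a square, so $\L$ is trivial on $Z\cap M$. The Gysin sequence gives $H^2(M,\L)=\C$, however large $r$ is. This is the case $q=2$, $c=1$ of Corollary \ref{power}.

(ii) The range in Theorem \ref{main} cannot reach $m=n/4$. The twelve hyperplanes of the arrangement $D_4$ in $\C^4$ form three members of a pencil, because
$$(x^2-y^2)(z^2-w^2)-(x^2-z^2)(y^2-w^2)+(x^2-w^2)(y^2-z^2)=0.$$
The cyclic triple covering of $\P^1$ branched at the three corresponding points is an elliptic curve $C$. Let $\A$ be the product of $m$ copies of $D_4$, so that $n=4m$ and $d=3n$. A covering of $M$ with group $(\Z/3)^m$ dominates $C^m$. The pull-back of a non-zero holomorphic $m$-form on $C^m$ defines a class in $H^m(M,\L)$, where all the monodromies of $\L$ are primitive cube roots of unity. This class is non-zero on every dense Zariski open subset of $M$, because the holomorphic forms on a smooth projective variety inject into the cohomology of any dense Zariski open subset \cite{De}. For comparison, for these arrangements (\ref{range}) with $k=3$ gives vanishing in all degrees less than $5n/48$.
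\end{remark}

\end{document}
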